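\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\OPT}{\mathrm{OPT}}

\title{Reversing the Walk: A Short Analysis of Greedy Influence Maximization in Undirected Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the greedy algorithm for choosing $k$ seeds in an undirected graph under the linear threshold model. Schoenebeck, Tao and Yu proved that its worst-case approximation ratio exceeds $1-(1-1/k)^k$ by at least $\Omega(1/k^3)$ and at most $O(1/k^{0.2})$. We give short, self-contained proofs of both statements, with the stronger bounds $\Omega(1/k)$ and $O(1/\sqrt k)$. The lower bound combines the usual greedy recurrence with one inequality, proved by reversing pieces of a random walk. The upper bound uses a graph whose size tends to infinity for fixed $k$, so that most error terms vanish. This graph also disproves a conjecture of the same authors. An appendix retunes its parameters to show that the true order of the excess is $1/k$.
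\end{abstract}

\section{Introduction}
A company that can hand out $k$ free samples would like to pick recipients whose recommendations travel as far as possible. Kempe, Kleinberg and Tardos~\cite{KKT} formalized this as the \emph{influence maximization problem}. In both of their basic diffusion models, \emph{independent cascade} and \emph{linear threshold}, the expected number of infected vertices is a monotone submodular function of the seed set. The greedy algorithm therefore has approximation ratio at least
\[
\rho_k=1-(1-1/k)^k
\]
by the theorem of Nemhauser, Wolsey and Fisher~\cite{NWF}.

On directed graphs this ratio is tight. On undirected graphs, Khanna and Lucier~\cite{KL} showed that greedy beats $1-1/e$ by an absolute constant in the independent cascade model. Schoenebeck, Tao and Yu~\cite{STY} found a different picture in the linear threshold model. They call the worst-case ratio minus $\rho_k$ the \emph{approximation surplus}, and their main result places it between $\Omega(1/k^3)$ and $O(1/k^{0.2})$ \cite[Theorems 4.1 and 3.2]{STY}. The purpose of this paper is to prove that result more simply.

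\subsection{Our Results}
We prove both halves of the result in a stronger form; see Table~\ref{tab}. The only result we use without proof is the live-edge description of the model from~\cite{KKT}.

\begin{table}[ht]
\centering
\begin{tabular}{|l|c|c|}
\hline
 & Surplus at least & Surplus at most\\
\hline
Schoenebeck, Tao and Yu~\cite{STY} & $\Omega(1/k^3)$ & $O(1/k^{0.2})$\\
Sect.~\ref{sect:upper} and Sect.~\ref{sect:lower} & $1/(1000k)$ & $O(1/\sqrt k)$\\
Appendix~\ref{app} & & $O(1/k)$\\
\hline
\end{tabular}
\caption{The surplus for the linear threshold model on undirected graphs, for $k\ge2$.}
\label{tab}
\end{table}

The proof of the lower bound in~\cite{STY} uses five stability lemmas for maximum coverage, a negative correlation lemma, two lemmas on escape probabilities, a degree bound proved by coupling with a tree, and three propositions that combine them. Our proof starts from one observation: the probability of a trajectory of the reverse random walk depends only on its set of vertices. In an undirected graph we may therefore reverse pieces of a trajectory at no cost. This gives the degree bound in a few lines. It also gives a single inequality, Lemma~\ref{lem:key}, that we insert into the greedy recurrence. No correlation inequality, coupling or stability theory is needed.

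The example in~\cite{STY} has size tied to $k$, and several competing powers of $k$ must be tracked through each iteration. We add a layer of vertices that lets the graph grow while $k$ stays fixed. Each iteration then comes down to the inequality $(k+1)/k^2>1/k$. Since the optimum in our example is arbitrarily large, it also refutes \cite[Conjecture 6.1]{STY}, which predicts a constant improvement on $1-1/e$ whenever the optimum grows faster than $k^2$.

Appendix~\ref{app} closes the remaining gap. It is not needed to recover the theorems of~\cite{STY}.

\subsection{Related Work}
The closest work is~\cite{STY}, and we know of no other proof of its theorems. We borrow several ideas from it: the reverse random walk, the device of ending a walk by stepping back (its Lemma~4.7), the use of stars of geometrically decreasing size, and the use of a clique to make an edge behave as if directed (its Example~3.3). The principle that greedy gains when the optimal seeds overlap, or when its own seeds cover something that the optimum misses, is also in~\cite{STY}. An analysis of this general kind was carried out earlier in~\cite{KL}.

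The bound $\sigma(\{y\})\le\deg(y)+1$ in Lemma~\ref{lem:edge} is due to Lim, Ozdaglar and Teytelboym~\cite{LOT} and was generalized by Schoenebeck and Tao~\cite{ST}. Writing linear threshold influence as a sum over paths is standard~\cite{GLL,LOT}. Reversal of paths and cycles is a classical tool for reversible Markov chains and for cycle-rooted spanning forests; see, for example,~\cite{Ken}.

\section{Preliminaries}
\subsection{Influence Maximization with Linear Threshold Model}
All graphs $G=(V,E)$ are finite, simple and undirected. We assume $2\le k\le|V|$, since greedy is optimal when $k=1$.

\begin{definition}
In the \emph{linear threshold model}, each non-isolated vertex $v$ draws an independent uniform threshold from $\{1,\dots,\deg(v)\}$. The seeds are infected at the start. Any other non-isolated vertex becomes infected once its number of infected neighbors reaches its threshold. The \emph{influence} $\sigma(S)$ is the expected final number of infected vertices for the seed set $S$.
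\end{definition}

Let $\OPT=\max_{|S|=k}\sigma(S)$. The \emph{gain} of $y$ with respect to $S$ is $\sigma(S\cup\{y\})-\sigma(S)$. The \emph{greedy algorithm} starts from the empty set and $k$ times adds a new vertex of largest gain. Ties are broken arbitrarily.

\begin{theorem}[Claim 2.6 in~\cite{KKT}]\label{thm:live}
Let each non-isolated vertex independently point to a uniformly random neighbor. The set of vertices from which $S$ can be reached by following zero or more pointers is distributed as the final infected set.
\end{theorem}

By the \emph{walk from $w$} we mean simple random walk started at $w$ and stopped when it first repeats a vertex. It does not stop at seeds. Following pointers from $w$ produces exactly this walk. Thus, if one walk is started at every vertex, then $\sigma(S)$ is the expected number of walks that visit $S$. The gain of $y$ is the expected number that visit $y$ and avoid $S$.

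\subsection{Influence Is a Weighted Count of Lassos}
We call a possible trajectory of the walk a \emph{lasso} and write it as $(x_0,\dots,x_m;x_j)$. Here $(x_0,\dots,x_m)$ is a path, $j<m$, and the last step goes from $x_m$ to its neighbor $x_j$. Paths are always simple and ordered. The \emph{cycle} of the lasso is $x_j,\dots,x_m$, and it may have just two vertices.

The \emph{weight} of a path or lasso with vertices $x_0,\dots,x_m$ is
\[
\omega=\prod_{i=0}^m\frac1{\deg(x_i)}.
\]
An isolated vertex counts as a lasso of weight $1$. The weight of a lasso is the probability that the walk from $x_0$ traces it, which gives two facts.
\begin{itemize}
\item[(F1)] $\sigma(S)$ is the total weight of the lassos that meet $S$. In particular, $\sigma$ is a weighted coverage function, so it is monotone and submodular.
\item[(F2)] The lassos that begin with a given path $(x_0,\dots,x_a)$ have total weight $\omega(x_0,\dots,x_{a-1})$. This is $1$ when $a=0$.
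\end{itemize}
A path $P=(x_0,\dots,x_m)$ with $m\ge1$ can be closed by stepping back. The result is the lasso $P^\circ=(x_0,\dots,x_m;x_{m-1})$, which has the same weight as $P$.

\begin{lemma}\label{lem:edge}
For every edge $\{u,y\}$, the paths that end at $u$ and avoid $y$ have total weight at most $1$. Consequently $\sigma(\{y\})\le\deg(y)+1$ for every vertex $y$.
\end{lemma}
\begin{proof}
Map such a path $Q=(x_0,\dots,x_a)$, where $x_a=u$, to the lasso $(y,x_a,\dots,x_0)^\circ$ of weight $\omega(Q)/\deg(y)$. These lassos are distinct and begin with $(y,u)$, so by (F2) their total weight is at most $1/\deg(y)$. This proves the first claim. The second follows from (F1) and (F2) by grouping the lassos through $y$ according to the part that precedes $y$.
\end{proof}

\section{Upper Bound on Approximation Guarantee}\label{sect:upper}

\begin{theorem}\label{thm:upper}
For every $k$ there are undirected graphs, with $\OPT$ arbitrarily large, on which the output of the greedy algorithm has influence at most $(\rho_k+O(1/\sqrt k))\,\OPT$.
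\end{theorem}

\begin{example}\label{ex}
Fix an integer $1\le s\le k$ and rationals $a_0>a_1>\dots>a_k>0$. Let $n$ be a large integer for which all the counts below are integers. The graph consists of:
\begin{itemize}
\item a clique $K$ on $D=\lceil n^{3/2}\rceil$ vertices, with a distinguished subset $U$ of size $k$;
\item a set $C=\{v_0,\dots,v_{k-1}\}$ of \emph{centers}, where $v_i$ has $(a_i-a_{i+1})n$ pendant \emph{leaves};
\item $a_kn$ \emph{connectors}, each adjacent to all of $U$ and to $s$ centers, with every $s$-subset of $C$ used equally often.
\end{itemize}
The leaves and connectors are the \emph{outer} vertices. There are $a_0n$ of them.
\end{example}

The set $U$ will infect almost all outer vertices, while the leaves make the centers slightly more attractive to the greedy algorithm. Below, $o(\cdot)$ refers to $n\to\infty$ with the other parameters fixed, and the constants in $O(\cdot)$ and $\Omega(\cdot)$ are absolute. We first check that the clique absorbs walks and contributes almost no influence.

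\begin{lemma}\label{lem:trap}
The following hold in Example~\ref{ex}.
\begin{itemize}
\item[(a)] Once a walk enters $K$ from outside, with probability $1-o(1)$ all its later vertices lie in $K\setminus U$.
\item[(b)] If $|S|\le k$, the walks from non-outer vertices contribute $o(n)$ to $\sigma(S)$.
\item[(c)] Every vertex $y\notin U\cup C$ has $\sigma(\{y\})=o(n)$.
\end{itemize}
\end{lemma}
\begin{proof}
Let $U\subseteq Y\subseteq K$ with $|Y|\le2k$, and suppose a walk is in $K\setminus Y$. Until it stops or hits $Y$, each step goes to a uniformly random other vertex of $K$. After $m=\lceil\sqrt D\rceil$ such steps, each further step is a repeat with probability at least $m/D$. The expected number of these steps is thus at most $m+D/m\le3\sqrt D$. So the walk hits $Y$ with probability at most $\eta=6k\sqrt D/(D-1)$. Note that $\eta=o(1)$ and $D\eta=o(n)$.

A walk enters $K$ at a vertex of $U$. As $n=o(D)$, it next steps into $K\setminus Y$ with probability $1-o(1)$. Taking $Y=U$ gives (a). Taking $Y=U\cup(S\cap K)$ bounds the contribution in (b) by $3k+D\eta$. For $y\in K\setminus U$, part (c) follows from (b) and the choice $Y=U\cup\{y\}$. An outer vertex $y$ has degree at most $2k$, so Lemma~\ref{lem:edge} applies.
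\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
We may assume that $k$ is large. Take
\[
s=\lceil\sqrt k\rceil,\qquad q=1-\frac{k+s}{k^2},\qquad a_i=q^i .
\]
We claim that greedy outputs $C$ when $n$ is large. Suppose its current set is $S\subsetneq C$, and let $i$ be the least index with $v_i\notin S$.

Consider $u\in U$. The walks from the leaves of $v_0,\dots,v_{i-1}$ already visit $S$, and there are $a_in$ other outer vertices. By symmetry, the walk from each of them first enters $K$ at $u$ with probability at most $1/k$. By Lemma~\ref{lem:trap}(a) and (b), the gain of $u$ is at most $a_in/k+o(n)$.

Now consider $v_i$. The walk from one of its leaves steps to $v_i$, and then to a leaf or a connector. In the first case it visits no further center. In the second case it next returns to $v_i$ or enters $K$ with probability $(k+1)/(k+s)$. By Lemma~\ref{lem:trap}(a), the gain of $v_i$ is at least
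\[
(1-q)a_in\cdot\frac{k+1}{k+s}-o(n)=\frac{k+1}{k^2}\,a_in-o(n).
\]
So $v_i$ beats every vertex of $U$, and by Lemma~\ref{lem:trap}(c) it beats every vertex outside $U\cup C$. Greedy therefore picks a center, and the claim follows by induction.

The walk from a connector enters $K$ at once with probability $k/(k+s)$. Hence
\begin{equation}\label{eq:C}
\sigma(C)\le\Bigl(a_0-\frac{k}{k+s}\,a_k\Bigr)n+o(n).
\end{equation}
Since $a_0=1$ and $a_k\ge(1-1/k)^k-s/k$, we get $\sigma(C)\le(\rho_k+O(s/k))n$ for large $n$.

Each center is adjacent to $O(n/k)$ leaves and to $a_kns/k=\Omega(ns/k)$ connectors. So the walk from any outer vertex reaches $U$ within three steps with probability at least $(1-O(1/s))\,k/(k+s)$. Thus $\OPT\ge\sigma(U)\ge(1-O(1/s+s/k))n$, and the choice of $s$ gives the theorem.
\end{proof}

\section{Lower Bound on Approximation Guarantee}\label{sect:lower}

\begin{theorem}\label{thm:lower}
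For every undirected graph and every $k\ge2$, the output of the greedy algorithm has influence at least $\bigl(\rho_k+\frac1{1000k}\bigr)\OPT$.
\end{theorem}

\subsection{Two Properties of Undirected Graphs}
The ratio $\rho_k$ is attained when the optimal seeds do not overlap and the greedy seeds cover nothing that the optimal seeds miss. The next lemma says that an influential set cannot be covered in this way.

\begin{lemma}\label{lem:key}
Let $T$ and $U$ be disjoint sets of vertices with $|U|=k$, and put
\[
\delta=\sigma(U\cup T)-\sigma(U),\qquad \beta=\sum_{u\in U}\sigma(\{u\})-\sigma(U).
\]
Then $\sigma(T)\le2|T|+(3k+1)\delta+\beta$.
\end{lemma}
\begin{proof}
We bound the weight of the lassos that meet $T$. Call such a lasso \emph{free} if it avoids $U$. By (F1), the free lassos have total weight $\delta$, and the lassos with two or more vertices in $U$ have total weight at most $\beta$. Each remaining lasso $(x_0,\dots,x_m;x_j)$ has exactly one vertex $x_a$ in $U$. Call it \emph{early} if the path $P=(x_0,\dots,x_{a-1})$ meets $T$, and \emph{late} otherwise.

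Let $\alpha$ be the total weight of the early lassos. Those with $a=1$ start in $T$, so they weigh at most $|T|$ in total. If $a\ge2$, then $P^\circ$ is a free lasso. Given $P$, there are at most $k$ choices of $x_a$, so by (F2) the early lassos with this $P$ weigh at most $k\,\omega(P^\circ)$. Summing over $P$ gives
\[
\alpha\le|T|+k\delta .
\]

A late lasso has $x_b\in T$ for some $b>a$. There are three cases.
\begin{enumerate}
\item If $a<j$, \emph{cut off the beginning}. The lasso splits into the path $Q=(x_0,\dots,x_a)$ and the free lasso $F=(x_{a+1},\dots,x_m;x_j)$, and its weight is $\omega(Q)\omega(F)$. Given $F$ and $x_a$, the possible paths $Q$ have total weight at most $1$, by Lemma~\ref{lem:edge} for the edge $\{x_a,x_{a+1}\}$. So this case contributes at most $k\delta$.
\item If $a>j$, \emph{reverse the cycle}, which gives $(x_0,\dots,x_j,x_m,x_{m-1},\dots,x_{j+1};x_j)$. Now $x_b$ precedes $x_a$, so this lasso is early. Its cycle contains the three distinct vertices $x_j,x_a,x_b$.
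\item If $a=j$, \emph{reverse the whole path}, which gives $(x_m,\dots,x_0)^\circ$. This lasso is also early, and its cycle has two vertices.
\end{enumerate}
The maps in cases 2 and 3 preserve the vertex set, and hence the weight. Both are injective: the first is undone by reversing the cycle again, and for the second we recover $x_j$ as the only vertex in $U$. Their images are disjoint because the cycle lengths differ. So these two cases together contribute at most $\alpha$. Altogether,
\[
\sigma(T)\le\delta+\beta+\alpha+(k\delta+\alpha)\le2|T|+(3k+1)\delta+\beta.\qedhere
\]
\end{proof}

\begin{remark}
Equality holds when $T$ is the center of a star and $U$ is its set of $k$ leaves. In that case $\sigma(T)=k+1$, $\delta=0$ and $\beta=k-1$.
\end{remark}

The second property lets us absorb the term $2|T|$.

\begin{lemma}\label{lem:top}
If $v$ has maximum degree $\Delta\ge2$, then $\sigma(\{v\})\ge5/2$.
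\end{lemma}
\begin{proof}
Let $x$ be a neighbor of $v$, of degree $d$. By (F2), the lassos that begin with $(x,v)$, or with $(y,x,v)$ for some $y\neq v$, have total weight at least
\[
\frac1d+\frac{d-1}{d\Delta}=\frac1\Delta+\frac1d\Bigl(1-\frac1\Delta\Bigr)\ge\frac3{2\Delta}.
\]
Sum over the $\Delta$ choices of $x$, and add $1$ for the lassos that start at $v$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:lower}}
If all degrees are at most $1$, the graph consists of disjoint edges and isolated vertices, and greedy is optimal. This suffices because $\rho_k\le3/4$. So assume that the maximum degree is at least $2$.

Let $U$ be an optimal seed set and let $S_i$ be the set of the first $i$ greedy seeds. Put $f_i=\sigma(S_i)$. For $0\le i<k$, define the gain $g_i=f_{i+1}-f_i$ and the \emph{slack}
\[
r_i=kg_i-(\OPT-f_i).
\]
Submodularity and the greedy rule give $|U\setminus S_i|\,g_i\ge\sigma(U\cup S_i)-f_i$, that is,
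\begin{equation}\label{eq:slack}
r_i\ \ge\ \bigl(\sigma(U\cup S_i)-\sigma(U)\bigr)+|U\cap S_i|\,g_i\ \ge\ 0 .
\end{equation}
By definition, $\OPT-f_{i+1}=(1-1/k)(\OPT-f_i)-r_i/k$. Let $R=\sum_{i<k}r_i$. Unrolling this recurrence and using $(1-1/k)^{k-1}\ge1/e$, we obtain
\begin{equation}\label{eq:unroll}
f_i\ge\bigl(1-(1-1/k)^i\bigr)\OPT
\qquad\text{and}\qquad
f_k\ge\rho_k\OPT+\frac R{ek}.
\end{equation}
As $350e<1000$, it remains to prove $R\ge\OPT/350$. Let $t=\lceil k/5\rceil$. Note that $1\le t\le k/2$ and $kg_0=\OPT+r_0$.

\paragraph{Case 1: $S_t$ meets $U$.}
By \eqref{eq:slack}, $r_i\ge g_i$ for all $i\ge t$, so $R\ge r_0+f_k-f_t$. Submodularity gives $f_t\le tg_0\le(\OPT+r_0)/2$. Hence $R\ge(\rho_k-\frac12)\OPT\ge(\frac12-\frac1e)\OPT$, which is enough.

\paragraph{Case 2: $S_t$ is disjoint from $U$.}
Apply Lemma~\ref{lem:key} with $T=S_t$. We estimate its four terms.
\begin{itemize}
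\item By \eqref{eq:unroll} and $t-1<k/5$, we have $f_t\ge\bigl(\frac tk-\frac{t(t-1)}{2k^2}\bigr)\OPT\ge0.9\,\frac tk\,\OPT$.
\item Lemma~\ref{lem:top} gives $g_0\ge5/2$, so $2t\le0.8\,tg_0\le0.8\,\frac tk\,\OPT+r_0$.
\item By \eqref{eq:slack} and monotonicity, $r_i\ge\delta$ for all $i\ge t$. So $(3k+1)\delta\le7(k-t)\delta\le7(R-r_0)$.
\item The greedy rule gives $\beta\le kg_0-\OPT=r_0$.
\end{itemize}
The lemma now yields $0.1\,\frac tk\,\OPT\le7R$. Since $t/k\ge1/5$, we get $R\ge\OPT/350$. \qed

\section{Conclusion and Open Problems}
Theorems~\ref{thm:upper} and~\ref{thm:lower} imply the two main theorems of~\cite{STY}. Together with Appendix~\ref{app}, they show that the surplus is $\Theta(1/k)$, even among graphs with an arbitrarily large optimum. We have not tried to optimize the constant, and we do not know whether $k$ times the surplus converges.

We have also not treated the variants discussed in \cite[Sect.~5]{STY}. For instance, Lemma~\ref{lem:key} still applies when the seeds must come from a prescribed set, but our use of Lemma~\ref{lem:top} requires a vertex of maximum degree to be an allowed seed.

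\appendix
\section{A Matching Upper Bound}\label{app}
The loss $s/k$ in Sect.~\ref{sect:upper} comes from ignoring walks that pass from one center to another. If we count these walks, we can take $s$ of order $k$.

\begin{theorem}
Theorem~\ref{thm:upper} holds with $O(1/k)$ in place of $O(1/\sqrt k)$.
\end{theorem}
\begin{proof}
Let $k$ be large. Use Example~\ref{ex} with
\[
s=\lfloor k/3\rfloor,\quad \theta=\frac{s-1}{k-1}\le\frac13,\quad q=1-\frac1k-\frac1{k^2},\quad z_i=k+\theta i,\quad a_i=q^iz_i .
\]
Put $\ell_i=a_i-a_{i+1}$ and $h_i=1-(s-1)/z_i\ge2/3$. We have $(1-1/k)z_{i+1}=z_i(1-h_i/k)$ and $q<1-1/k$, so
\[
k\ell_i>a_ih_i .
\]
In particular the $a_i$ decrease. As $q^k\ge1/3$ for large $k$, we also have $k/3\le a_i\le k$ and $2/9\le\ell_i\le(1-q)a_i\le2$.

\medskip\noindent\emph{A simplified walk.}
Modify the walks from outer vertices so that they stop on entering $U$ and do not stop at a repeated connector. Before entering $U$, a walk visits at most $k+1$ connectors, so a connector is repeated with probability $o(1)$. By this and Lemma~\ref{lem:trap}, the modified walks determine the influence of every set of at most $k$ vertices of $U\cup C$ up to $o(n)$.

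Call a step out of a connector a \emph{draw}, and let $p=1/(k+s)$. Given the centers visited so far, a draw that follows a center lands on any specified vertex of $U$ with probability $p$. It lands on any specified unvisited center with probability $\theta p$. For the first draw from a uniformly random connector, these probabilities are $p$ and $(s/k)p\ge\theta p$.

\medskip\noindent\emph{Greedy outputs $C$.}
Suppose the current set is $S\subsetneq C$ with $|S|=t$, and let $i\le t$ be the least index with $v_i\notin S$. Let $Mn$ be the number of outer vertices that are not leaves of centers in $S$. Then
\[
M\le a_i-\frac29(t-i)\le a_i\Bigl(1-\frac{2(t-i)}{9k}\Bigr),
\qquad
h_t=h_i+\frac{(s-1)\theta(t-i)}{z_iz_t}\le h_i\Bigl(1+\frac{t-i}{6k}\Bigr).
\]
Multiplying these gives $Mh_t\le a_ih_i<k\ell_i$.

Fix $u\in U$, and consider the modified walks from those $Mn$ vertices. Let $An$ be the expected number that reach $u$ before visiting $S$, and let $Bn$ be the expected number that reach $v_i$ before visiting $S$. Neither $A$ nor $B$ depends on $n$, and the gain of $u$ is $An+o(n)$.

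A draw made before any visit to $S$ is at least $z_t$ times as likely to land in $U\cup S$ as on $u$. Hence $A\le M/z_t$, and the walks through $v_i$ contribute at most $B/z_t$ to $A$. The rest of $A$ comes from draws made before any visit to $S\cup\{v_i\}$. Each such draw is at least $\theta$ times as likely to land on $v_i$ as on $u$. The leaves of $v_i$ reach it with no draw at all, so
\[
B\ge\ell_i+\theta\,(A-B/z_t).
\]
After $v_i$, each draw lands in $S$ or in $U$ with probabilities in the ratio $\theta t:k$, until one of these sets is hit. So the walk goes on to avoid $S$ with probability at least $k/z_t$. The gain of $v_i$ is therefore at least $(kB/z_t)n-o(n)$. Using $k\ell_i>Mh_t\ge Az_th_t$ and $z_th_t=z_t-\theta(k-1)$, we find
\[
\frac{kB}{z_t}\ \ge\ \frac{k\ell_i+k\theta A}{z_t+\theta}\ >\ \frac{z_th_t+k\theta}{z_t+\theta}\,A\ =\ A .
\]
For large $n$, then, $v_i$ beats every vertex of $U$. By Lemma~\ref{lem:trap}(c), greedy picks a center.

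\medskip\noindent\emph{The ratio.}
Inequality \eqref{eq:C} holds for all choices of the parameters. Here $a_0=k$, $z_k\ge k+s-1$ and $q^k\ge(1-1/k)^k-1/k$. So $\sigma(C)\le(\rho_k+O(1/k))\,kn$ for large $n$.

Every draw lands in $U$ with probability at least $1/2$, so a modified walk reaches an $m$-th center with probability at most $2^{1-m}$. That center is adjacent to at most $2n$ leaves and at least $sn/3$ connectors. From it, the walk steps to a leaf or next draws a visited center with probability at most $6/s+m/k$. These are the only ways to miss $U$, and $\sum_{m\ge1}2^{1-m}(6/s+m/k)=O(1/k)$. Hence $\OPT\ge\sigma(U)\ge(1-O(1/k))\,kn$ for large $n$, which proves the theorem.
\end{proof}

\end{document}
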